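\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\bb}{\beta}
\newcommand{\dd}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Sign-changing and semi-nodal solutions for coupled Schr\"odinger equations: a short proof by iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the cubic system
\[
\begin{cases}
-\Delta u_1+\la_1u_1=\mu_1u_1^3+\bb u_1u_2^2 & \text{in }\Om,\\
-\Delta u_2+\la_2u_2=\mu_2u_2^3+\bb u_1^2u_2 & \text{in }\Om,\\
u_1=u_2=0 & \text{on }\partial\Om,
\end{cases}
\]
on a bounded domain in dimension two or three, with $\la_i,\mu_i>0$. Chen, Lin and Zou proved that it has any prescribed number of sign-changing solutions, and of semi-nodal solutions, once $\bb>0$ is small enough. We give a short, self-contained proof. It iterates one explicit map of the unit sphere, with starting points supplied by the classical Borsuk--Ulam theorem. No flow, deformation lemma, minimax class or index theory is needed.
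\end{abstract}

\section{Introduction}

The Gross--Pitaevskii system
\begin{equation}\label{GP}
-i\,\partial_t\Phi_j=\Delta\Phi_j+\mu_j|\Phi_j|^2\Phi_j+\bb|\Phi_{3-j}|^2\Phi_j,\qquad j=1,2,
\end{equation}
models two-component beams in Kerr-like media \cite{AA} and mixtures of two Bose--Einstein condensates \cite{EGBB}. We pose it on a bounded domain $\Om\subset\R^N$, $N=2,3$, with zero boundary values, and take $\mu_1,\mu_2>0$. The components attract each other when $\bb>0$ and repel each other when $\bb<0$. The real profiles of the standing waves $\Phi_j=e^{i\la_jt}u_j(x)$ satisfy
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_1+\la_1u_1=\mu_1u_1^3+\bb u_1u_2^2 & \text{in }\Om,\\
-\Delta u_2+\la_2u_2=\mu_2u_2^3+\bb u_1^2u_2 & \text{in }\Om,\\
u_1,u_2\in H_0^1(\Om).
\end{cases}
\end{equation}
By standard elliptic regularity, weak solutions are smooth in $\Om$, and they are smooth up to the boundary if $\partial\Om$ is smooth.

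\begin{definition}
A solution of \eqref{sys} is \emph{sign-changing} if each of its components takes both signs. It is \emph{semi-nodal} if one component takes both signs while the other is positive throughout $\Om$.
\end{definition}

For positive solutions we refer to \cite{AC,BDW,LinWei,Sir}. Radial sign-changing solutions in $\R^N$ were found for large $\bb$ in \cite{MMP}. For every $\bb<0$ there are infinitely many sign-changing solutions \cite{CLZ0,LLW}. The case of small $\bb>0$ on a general domain was settled by Chen, Lin and Zou \cite{CLZ}. \emph{The purpose of this paper is to give a much shorter proof of their three theorems.} The main one is the following.

\begin{theorem}\label{th1}
Let $\Om\subset\R^N$, $N=2,3$, be a bounded domain and let $\la_1,\la_2,\mu_1,\mu_2>0$. To every $k\in\mathbb N$ there corresponds $\bb_k>0$ such that, whenever $0<\bb<\bb_k$, system \eqref{sys} has $k$ sign-changing solutions with pairwise different energies.
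\end{theorem}

Here the energy is the usual functional $E$, recalled in \eqref{E} below.

\begin{definition}
A \emph{least energy sign-changing solution} is a minimizer of $E$ in the set of all sign-changing solutions of \eqref{sys}.
\end{definition}

Such a solution was obtained for $\bb<0$ in \cite{CLZ0}. The second theorem of \cite{CLZ} provides one for small $\bb>0$.

\begin{theorem}\label{th2}
In the setting of Theorem \ref{th1}, the number $\bb_1$ can be chosen so that \eqref{sys} has a least energy sign-changing solution whenever $0<\bb<\bb_1$.
\end{theorem}

The third is the semi-nodal counterpart of Theorem \ref{th1}.

\begin{theorem}\label{th3}
In the setting of Theorem \ref{th1}, the numbers $\bb_k$ can be chosen so that, whenever $0<\bb<\bb_k$, system \eqref{sys} also has $k$ solutions with pairwise different energies in which $u_1$ changes sign and $u_2>0$.
\end{theorem}

\begin{remark}
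The statements in \cite{CLZ} assume that $\partial\Om$ is smooth and do not assert that the energies differ. Different energies guarantee that no two of the $k$ solutions agree up to the signs of their components. Before \cite{CLZ}, Sato and Wang \cite{SW} had found $k$ solutions with one positive component for small $\bb>0$, without determining whether the other one changes sign.
\end{remark}

\begin{remark}
The proofs also apply to radial solutions in $\R^N$, $N=2,3$. One replaces $H_0^1(\Om)$ by the radial subspace of $H^1(\R^N)$, which embeds compactly in $L^4(\R^N)$ \cite{St}. For that setting see also \cite{LW,CLZ}, and \cite{Zh} for other exponents.
\end{remark}

We write $|\cdot|_p$ for the norm of $L^p(\Om)$, and set
\[
\langle u,v\rangle_{\la_i}:=\int_\Om(\nabla u\cdot\nabla v+\la_iuv)\,dx,\qquad \|u\|_{\la_i}^2:=\langle u,u\rangle_{\la_i}.
\]
The Hilbert space $H:=H_0^1(\Om)\times H_0^1(\Om)$ consists of pairs $\vec u=(u_1,u_2)$, with $\|\vec u\|_H^2:=\|u_1\|_{\la_1}^2+\|u_2\|_{\la_2}^2$. Its unit sphere is denoted by $\cS$. Let $u^\pm:=\max\{\pm u,0\}$. Recall that $u\mapsto u^\pm$ is continuous on $H_0^1(\Om)$ and that $\langle u^+,u^-\rangle_{\la_i}=0$. The embedding $H_0^1(\Om)\subset L^4(\Om)$ is compact, and we fix $C_0$ such that $|u|_4^4\le C_0\|u\|_{\la_i}^4$ for $i=1,2$. The only topological tool is the Borsuk--Ulam theorem \cite[Theorem 2.1.1]{Ma}: \emph{a continuous odd map from the sphere $S^d$ to $\R^{d'}$, $d'\le d$, has a zero.}

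Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections 2, 3 and 4, respectively. The proof in \cite{CLZ} reduces $E$ to a functional with two constraints, builds a descending flow from an auxiliary operator, defines minimax values through the vector genus of Tavares and Terracini \cite{TT}, and treats coinciding values by a second deformation argument. The recent work \cite{LSWZ} on prescribed masses likewise uses flows on a product of spheres, combined with linking.

We work instead on the single sphere $\cS$. The quartic part $F$ of the energy is convex, so the map $T=\nabla F/\|\nabla F\|_H$ increases $F$, and its fixed points give solutions. One application of the Borsuk--Ulam theorem yields an orbit of any given length whose last point has small $F$ and two sign-changing components. The whole orbit inherits these properties, and a long orbit contains an almost fixed point.

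Several ingredients are known. The map $T$ is a nonlinear inverse iteration, and Lemma \ref{lem1}(i) is the basic inequality of the generalized power method \cite{JNRS}. A different inverse iteration, which balances positive and negative parts at each step, is used for the $p$-Laplacian in \cite{BG}. Lemma \ref{lem2} is a form of the estimate behind invariant neighborhoods of cones \cite{CMT,BLW}, which also appears in \cite{CLZ}. Forcing high energy by orthogonality to finitely many functions goes back at least to \cite{AR}, and Section 3 follows the minimization in \cite{CLZ}. What we add is the use of finite orbits of $T$ in place of the constrained minimax scheme, and the odd map in Lemma \ref{lem3}, which removes the need for a vector genus.

\section{Proof of Theorem \ref{th1}}

From now on $0<\bb\le\min\{\mu_1,\mu_2\}$. For $\vec u\in H$ put
\begin{gather}
F_0(\vec u):=\mu_1|u_1|_4^4+\mu_2|u_2|_4^4,\qquad
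F(\vec u):=F_0(\vec u)+2\bb\int_\Om u_1^2u_2^2\,dx,\nonumber\\
E(\vec u):=\tfrac12\|\vec u\|_H^2-\tfrac14F(\vec u).\label{E}
\end{gather}
Then $F_0\le F\le 2F_0$. Moreover $F$ is convex, since its integrand equals
\[
(\mu_1-\bb)u_1^4+(\mu_2-\bb)u_2^4+\bb(u_1^2+u_2^2)^2.
\]
Let $K=(K_1,K_2):=\frac14\nabla F$, the gradient being taken in $H$. Explicitly, for $\{i,j\}=\{1,2\}$,
\begin{equation}\label{K}
\langle K_i\vec u,\varphi\rangle_{\la_i}=\int_\Om(\mu_iu_i^2+\bb u_j^2)\,u_i\varphi\,dx,\qquad\varphi\in H_0^1(\Om).
\end{equation}
Thus \eqref{sys} is the equation $K\vec u=\vec u$. Formula \eqref{K} defines a continuous map from $L^4(\Om)\times L^4(\Om)$ to $H$, so $K:H\to H$ is continuous and compact. On $\cS$ we have
\begin{equation}\label{low}
\|K\vec u\|_H\ge\langle K\vec u,\vec u\rangle_H=F(\vec u)>0.
\end{equation}
Hence we may define a continuous odd map
\[
T=(T_1,T_2):\cS\to\cS,\qquad T\vec u:=\frac{K\vec u}{\|K\vec u\|_H}.
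\]
By \eqref{K}, $u_i=0$ implies $T_i\vec u=0$.

For $\vec u\in\cS$, the equation $T\vec u=\vec u$ is equivalent to $K\vec u=F(\vec u)\vec u$. Since $K$ is homogeneous of degree three, the fixed points $\vec u$ of $T$ correspond bijectively to the nonzero solutions $\vec w$ of \eqref{sys}, through
\begin{equation}\label{corr}
\vec w=\frac{\vec u}{\sqrt{F(\vec u)}},\qquad E(\vec w)=\frac1{4F(\vec u)}.
\end{equation}

\begin{lemma}\label{lem1}
{\rm(i)} Every $\vec u\in\cS$ satisfies
\[
F(T\vec u)-F(\vec u)\ge 2F(\vec u)\,\|T\vec u-\vec u\|_H^2.
\]
{\rm(ii)} If $\vec u_m\in\cS$, $\inf_mF(\vec u_m)>0$ and $T\vec u_m-\vec u_m\to0$, then a subsequence of $(\vec u_m)$ converges in $H$ to a fixed point of $T$.
\end{lemma}

\begin{proof}
Since $F$ is convex and $\vec u$, $T\vec u$ are unit vectors,
\[
F(T\vec u)-F(\vec u)\ge4\|K\vec u\|_H\,\langle T\vec u,T\vec u-\vec u\rangle_H=2\|K\vec u\|_H\,\|T\vec u-\vec u\|_H^2.
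\]
Together with \eqref{low} this gives (i). In (ii), a subsequence of $K\vec u_m$ converges, and its limit is nonzero by \eqref{low}. Along this subsequence $T\vec u_m$ and $\vec u_m$ converge to the same point, which is fixed because $T$ is continuous.
\end{proof}

The next lemma shows that a small positive or negative part stays small. Let $C_1:=C_0\max\{1,\mu_1,\mu_2\}$.

\begin{lemma}\label{lem2}
For $\vec u\in\cS$, $i=1,2$ and either sign,
\begin{equation}\label{cone}
\|(T_i\vec u)^\pm\|_{\la_i}\le\frac{C_1\big(\|u_i^\pm\|_{\la_i}^2+\bb\big)}{F(\vec u)}\,\|u_i^\pm\|_{\la_i}.
\end{equation}
\end{lemma}

\begin{proof}
Write $w=K_i\vec u$ and take $\varphi=\pm w^\pm$ in \eqref{K}. Using $\pm u_i\le u_i^\pm$, H\"older's inequality and $\|u_j\|_{\la_j}\le1$, we obtain
\begin{align*}
\|w^\pm\|_{\la_i}^2&\le\int_\Om\big(\mu_i(u_i^\pm)^2+\bb u_j^2\big)\,u_i^\pm w^\pm\,dx\\
&\le C_1\big(\|u_i^\pm\|_{\la_i}^2+\bb\big)\|u_i^\pm\|_{\la_i}\|w^\pm\|_{\la_i}.
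\end{align*}
Now \eqref{cone} follows from \eqref{low}.
\end{proof}

We now fix $\e>0$ and choose some constants. \emph{None of them depends on $\bb$.} Let $(e_l)_{l\ge1}$ be an orthonormal basis of $H_0^1(\Om)$ for $\langle\cdot,\cdot\rangle_{\la_1}$. A bounded sequence whose $n$th term is orthogonal to $e_1,\dots,e_n$ tends weakly to zero, and hence tends to zero in $L^4(\Om)$. So we can choose $n$ large and $r\in(0,1/2)$ small such that
\begin{equation}\label{small}
2F_0(\vec v)\le\e\quad\text{if }\vec v\in\cS,\ \ v_1\perp e_1,\dots,e_n,\ \ \|v_2\|_{\la_2}=r.
\end{equation}
Take any subspace $W\subset H_0^1(\Om)$ of dimension $n+3$. Then $A:=\cS\cap(W\times W)$ is a sphere of dimension $2n+5$. Define the positive numbers
\[
a=a(\e):=\min_AF_0,\qquad
\dd:=\min\Big\{\frac r2,\sqrt{\frac a{4C_1}}\Big\},\qquad
b(\e):=\min\{\mu_1,\mu_2,\dd^2\}.
\]
For $0<\bb\le b(\e)$ and $\vec u\in\cS$, Lemma \ref{lem2} gives
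\begin{equation}\label{trap}
F(\vec u)\ge a,\ \ \|u_i^\pm\|_{\la_i}<\dd\quad\Longrightarrow\quad\|(T_i\vec u)^\pm\|_{\la_i}\le\tfrac12\|u_i^\pm\|_{\la_i}.
\end{equation}

\begin{lemma}\label{lem3}
For every $m\ge1$ there is $\vec u\in A$ such that $\vec v:=T^m\vec u$ satisfies $F(\vec v)\le\e$ and $\|v_i^\pm\|_{\la_i}\ge\dd$ for $i=1,2$ and both signs.
\end{lemma}

\begin{proof}
For $\vec u\in A$ write $\vec v=T^m\vec u$ and $\theta:=\|v_2\|_{\la_2}-r$. Then $\vec v$ is an odd function of $\vec u$, and the real number $\theta$ is an even one. Hence
\begin{align*}
\Psi(\vec u):=\Big(&\langle v_1,e_1\rangle_{\la_1},\ \dots,\ \langle v_1,e_n\rangle_{\la_1},\\
&\|v_1^+\|_{\la_1}-\|v_1^-\|_{\la_1},\ \ \|v_2^+\|_{\la_2}-\|v_2^-\|_{\la_2},\ \ \theta^-u_1+\theta^+u_2\Big)
\end{align*}
defines a continuous odd map $\Psi:A\to\R^{n+2}\times W$. The target has dimension $2n+5$, so $\Psi$ has a zero $\vec u$ by the Borsuk--Ulam theorem.

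Consider the last entry of $\Psi(\vec u)$. If $\theta>0$, it forces $u_2=0$, so that $v_2=0$ and $\theta=-r<0$. If $\theta<0$, it forces $u_1=0$, so that $v_1=0$ and $\theta=1-r>0$. Both cases are impossible, and therefore $\theta=0$. That is,
\[
\|v_2\|_{\la_2}=r,\qquad\|v_1\|_{\la_1}=\sqrt{1-r^2}\ge r.
\]
The first $n$ entries and \eqref{small} now give $F(\vec v)\le2F_0(\vec v)\le\e$. The two remaining entries give $\|v_i^\pm\|_{\la_i}=\|v_i\|_{\la_i}/\sqrt2\ge\dd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
{\bf Step 1.} \emph{If $0<\bb\le b(\e)$, then $T$ has a fixed point in the closed set}
\[
D:=\big\{\vec u\in\cS:\ a\le F(\vec u)\le\e,\ \ \|u_i^\pm\|_{\la_i}\ge\dd\ \text{ for $i=1,2$ and both signs}\big\}.
\]

Given $m\ge1$, take $\vec u$ from Lemma \ref{lem3} and consider the orbit $\vec u,T\vec u,\dots,T^m\vec u$. By Lemma \ref{lem1}(i), $F$ is nondecreasing along it, so $a\le F\le\e$ at each of its points. If one of the four norms in the definition of $D$ were below $\dd$ at some point of the orbit, then by \eqref{trap} it would still be below $\dd$ at $T^m\vec u$, contrary to Lemma \ref{lem3}. So the whole orbit lies in $D$. Summing the inequality of Lemma \ref{lem1}(i), we get
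\[
2a\sum_{l=0}^{m-1}\|T^{l+1}\vec u-T^l\vec u\|_H^2\le F(T^m\vec u)-F(\vec u)\le\e.
\]
Hence some point $\vec u_m\in D$ of the orbit satisfies $\|T\vec u_m-\vec u_m\|_H^2\le\e/(2am)$. Letting $m\to\infty$ and applying Lemma \ref{lem1}(ii), we obtain a fixed point in $D$.

\medskip
{\bf Step 2.} \emph{There are $k$ sign-changing solutions with different energies.}

Set $\e_1:=1$, $\e_{l+1}:=a(\e_l)/2$ and $\bb_k:=\min\{b(\e_1),\dots,b(\e_k)\}$. Let $0<\bb<\bb_k$. For each $l=1,\dots,k$, Step 1 and \eqref{corr} provide a sign-changing solution $\vec w_l$ of \eqref{sys} with
\[
\frac1{4\e_l}\le E(\vec w_l)\le\frac1{4a(\e_l)}<\frac1{4\e_{l+1}}.
\]
Thus $E(\vec w_1)<\dots<E(\vec w_k)$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

Take $\e=1$ in Section 2 and let $0<\bb<\bb_1=b(1)$. Let $\mathcal K$ be the set of fixed points $\vec u$ of $T$ such that $F(\vec u)\ge a$ and the four functions $u_1^\pm,u_2^\pm$ are nonzero. Step 1 above shows that $\mathcal K\neq\emptyset$.

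By \eqref{trap}, at a fixed point with $F\ge a$ each norm $\|u_i^\pm\|_{\la_i}$ is either zero or at least $\dd$. Hence $\mathcal K$ is closed, and it is compact by Lemma \ref{lem1}(ii). Choose a point of $\mathcal K$ at which $F$ is largest. Under \eqref{corr}, every sign-changing solution comes from a fixed point that either lies in $\mathcal K$ or has $F<a$. Since the energy of that solution is $1/(4F)$, the chosen point gives a least energy sign-changing solution.\qed

\section{Proof of Theorem \ref{th3}}

Fix $\e>0$, keep the constants of Section 2, and let $0<\bb\le b(\e)$. The only change is that the orbits now start at $(u_1,|u_2|)$, where $\vec u\in A$. This point lies in $\cS$ and has $F\ge F_0(\vec u)\ge a$. By \eqref{cone}, the second component stays nonnegative along its orbit.

\begin{lemma}\label{lem4}
For every $m\ge1$ there is $\vec u\in A$ such that $\vec v:=T^m(u_1,|u_2|)$ satisfies $F(\vec v)\le\e$, $\|v_1^\pm\|_{\la_1}\ge\dd$ and $\|v_2^+\|_{\la_2}\ge\dd$.
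\end{lemma}

\begin{proof}
Define $\theta$ and $\Psi$ as in Lemma \ref{lem3} with this new $\vec v$, and delete the entry $\|v_2^+\|_{\la_2}-\|v_2^-\|_{\la_2}$. By \eqref{K}, $T$ commutes with a change of sign of the first component. So replacing $\vec u$ by $-\vec u$ replaces $\vec v$ by $(-v_1,v_2)$. Thus $\theta$ is even, and $\Psi:A\to\R^{n+1}\times W$ is continuous and odd. It therefore has a zero.

It is still true that $u_i=0$ implies $v_i=0$, so at this zero $\theta=0$, exactly as before. Then \eqref{small} gives $F(\vec v)\le\e$. Finally, $\|v_1^\pm\|_{\la_1}\ge r/\sqrt2\ge\dd$, and $\|v_2^+\|_{\la_2}=r\ge\dd$ because $v_2\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By Lemma \ref{lem1}(i) and \eqref{trap}, the orbit from $(u_1,|u_2|)$ to $\vec v$ in Lemma \ref{lem4} lies in the closed set
\[
D':=\big\{\vec u\in\cS:\ a\le F(\vec u)\le\e,\ \ \|u_1^\pm\|_{\la_1}\ge\dd,\ \ \|u_2^+\|_{\la_2}\ge\dd,\ \ u_2\ge0\big\}.
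\]
The summation in Step 1 of Section 2 then gives a fixed point of $T$ in $D'$. In the corresponding solution $\vec w$, the component $w_1$ changes sign, while $w_2\ge0$ and $w_2\not\equiv0$. Since $-\Delta w_2+\la_2w_2\ge0$ and $\Om$ is connected, the strong maximum principle yields $w_2>0$. Taking $\e=\e_1,\dots,\e_k$ as in Step 2, we obtain $k$ such solutions with different energies for every $\bb\in(0,\bb_k)$.
\end{proof}

\begin{remark}
For $0<\bb<\bb_1$ there is also a semi-nodal solution of least energy, as noted for small $\bb$ in \cite{CLZ}. To see this, repeat Section 3 with the fixed points at which $F\ge a$ and exactly one of $u_1^\pm,u_2^\pm$ vanishes, namely $u_1^-$ or $u_2^-$. This set is nonempty by the proof above, and it is compact for the same reason as $\mathcal K$.
\end{remark}

\end{document}
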